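# Three phases of the anisotropic gonihedric spin system

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three-dimensional Ising system with a pure plaquette interaction, with coupling $\beta_S$ on the horizontal plaquettes and $\beta_T$ on the vertical ones. Simulations have described its phase diagram by a single transition line which fades into a crossover. We prove that the diagram is different. The plane-flip symmetries break at finite positive thresholds for every $\beta_S>0$. For small $\beta_S$ there are two transitions, separated by a layered phase in which only the flips of horizontal planes are broken. The first lies within $O(\beta_S^2)$ of the Onsager point. The second lies at $\beta_T=\frac18\ln(\kappa/\beta_S)$, with $1-o(1)\le\kappa\le2+o(1)$ as $\beta_S\to0$. The ordered phase of the solvable model $\beta_S=0$ is therefore different from that of the isotropic model.

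## 1 Introduction

The gonihedric model weights a lattice surface by the number of edges along which it bends. When self-intersections cost nothing, it is equivalent to an Ising system with a four-spin interaction on each plaquette [1]. With separate couplings for the two kinds of plaquettes, the Boltzmann weight on $\mathbb Z^3$ is

$$\exp\Big(\beta_S\sum_{\rm horizontal}\sigma\sigma\sigma\sigma+\beta_T\sum_{\rm vertical}\sigma\sigma\sigma\sigma\Big).\tag{1}$$

It is invariant under reversal of all spins in any coordinate plane.

At the isotropic point simulations show a strong first order transition [2], located at $\beta_S=\beta_T\approx0.27567$ in this normalization [3]. The order is measured by nearest-neighbour products of spins, and it sets in simultaneously in the three directions [3,4]. The rigorous work of Pietig and Wegner [5] concerns low temperatures.

At $\beta_S=0$ the products of vertically adjacent spins form a stack of two-dimensional Ising models [6,7]. These order at $\beta_I=\frac12\ln(1+\sqrt2)$. Koutsoumbas and Savvidy [8] asked whether anything changes between this solvable point and the isotropic one. Their simulations gave one transition line, first order near the diagonal and weakening to a crossover away from it. They concluded that the solvable model is a good zeroth approximation to the isotropic one, and they called for an analytical check.

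We give such a check here. Let $\langle\cdot\rangle^+$ be the state with plus boundary conditions, and put

$$M_H=\langle\sigma_0\sigma_{e_3}\rangle^+,\qquad M_V=\langle\sigma_0\sigma_{e_1}\rangle^+=\langle\sigma_0\sigma_{e_2}\rangle^+ .$$

Both are nondecreasing in the couplings. Let $\beta_H(\beta_S)$ and $\beta_V(\beta_S)$ be the infima of the values of $\beta_T$ at which they are positive. For $\beta>0$ define $\hat\beta>0$ by $\cosh2\hat\beta=e^{2\beta}$.

**Theorem.** Let $\beta_S,\beta_T>0$.

**(a)** $M_H=0$ if and only if every Gibbs state is invariant under all flips of horizontal planes. The same holds for $M_V$ and vertical planes.

**(b)** Both $\beta_H$ and $\beta_V$ are positive and finite for every $\beta_S$.

**(c)** There is a layered phase, with $M_H>0$ and $M_V=0$, throughout the region

$$\beta_T>\beta_I,\qquad \sinh 2\beta_S\,\sinh 8\hat\beta_T<1 .\tag{2}$$

In particular $\beta_H\le\beta_I<\beta_V$ for $\beta_S\le0.0022$.

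**(d)** There is a constant $C$ such that $\beta_I-C\beta_S^2\le\beta_H\le\beta_I$ for all small $\beta_S$.

**(e)** As $\beta_S\to0$,

$$\tfrac18\ln\frac1{\beta_S}-o(1)\;\le\;\beta_V\;\le\;\tfrac18\ln\frac2{\beta_S}+o(1).\tag{3}$$

Region (2) borders the whole low-temperature half-line of the solvable model. On the diagonal, cubic symmetry gives $M_H=M_V$. Every path from the ordered phase of the solvable model to the ordered isotropic phase must therefore cross a transition. The question of [8] has different answers for the two lines: the solvable model locates the first up to $O(\beta_S^2)$, and it misses the second.

The origin of the second transition is simple. At large $\beta_T$ the Ising layers are almost frozen, and an isolated reversed spin in a layer has weight $e^{-8\beta_T}$. With the height read as imaginary time, this is the transverse field of the Xu–Moore model [9], whose plaquette coupling is $\beta_S$. That model is self-dual, and its transition is believed to occur where the two parameters are equal [10]. We turn this picture into inequalities.

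Ferromagnets with several successive transitions were constructed in [11], and partial breaking of subsystem symmetries in quantum models is discussed in [12]. The recent preprint [13] treats finite-range perturbations of a single Ising layer, while (d) concerns an infinite stack. We know of no earlier account of the layered phase of (1).

## 2 The lattice model

Write sites as $(x,j)$, with $x\in\mathbb Z^2$ and integer height $j$. For half-integer $z$ let

$$\tau_{x,z}=\sigma_{x,z-1/2}\,\sigma_{x,z+1/2}.$$

For a unit square $p$ of $\mathbb Z^2$ let $\sigma_{p,j}$ be the product of its four spins at height $j$. The weight (1) becomes

$$\exp\Big(\beta_S\sum_{p,j}\sigma_{p,j}+\beta_T\sum_z\sum_{\langle xy\rangle}\tau_{x,z}\tau_{y,z}\Big).\tag{4}$$

We work in boxes $\Lambda=\Delta\times\{-N,\dots,N\}$, with $\Delta$ a square and all outside spins equal to $+1$.

We denote by $m(a,b)$ the spontaneous magnetization of the square-lattice Ising model with couplings $a,b$. It is positive exactly when $\sinh2a\sinh2b>1$. We write $m(a)=m(a,a)$.

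**Inequalities.** A monomial is a product of spins. A ferromagnet is a weight $\exp\sum J_\chi\chi$, summed over monomials, with $J_\chi\ge0$. Infinite couplings are allowed as limits. If a primed system has couplings $|J'_\chi|\le J_\chi$, the Griffiths–Ginibre inequalities [14] give

$$|\langle\chi\rangle'|\le\langle\chi\rangle,\qquad\langle\chi\psi\rangle\ge\langle\chi\rangle\langle\psi\rangle .\tag{5}$$

Consequently the plus state exists and is translation invariant and clustering. Also $|\mu(\chi)|\le\langle\chi\rangle^+$ for every Gibbs state $\mu$.

Put $\Gamma(\chi)=\langle\chi\rangle-\langle\chi\rangle'\ge0$. Our main tool is the following form of an inequality of Lebowitz [15]:

$$\Gamma(\psi\chi_1\cdots\chi_n)\le\frac{\Gamma(\psi)+\sum_i\Gamma(\chi_i)}{\prod_i\langle\chi_i\rangle}.\tag{6}$$

To prove it, sample $\sigma,\sigma'$ independently from the two systems and set $t=\sigma\sigma'$. Given $t$, the spins $\sigma$ form a ferromagnet. Hence $\psi(\sigma)\,(1-\chi(t))\,(1+\chi(t)\psi(t))$ has nonnegative mean. Expanding this gives

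$$\langle\chi\rangle\Gamma(\chi\psi)\le\Gamma(\psi)+\langle\chi\psi\rangle\Gamma(\chi),$$

and (6) follows by induction. If the two systems differ by an infinitesimal coupling of a monomial $F$, we see that (6) also holds with $\Gamma(\chi)=\langle F\chi\rangle-\langle F\rangle\langle\chi\rangle$.

In the Fortuin–Kasteleyn representation, $\langle\chi\rangle$ is the probability that $\chi$ is a product of open monomials. Each monomial $\psi$ is open with conditional probability at least $\tanh J_\psi$. Therefore

$$\langle\chi\rangle\ge{\rm Prob}(\chi\text{ is a product of open monomials}),\tag{7}$$

where the monomials are now opened independently, with probabilities $\tanh J_\psi$.

We also use the Kotecký–Preiss criterion [16]. Suppose that hard-core polymers $\gamma$, with $|\gamma|$ sites, satisfy $\sum_{\gamma\ni v}|w(\gamma)|e^{\epsilon|\gamma|}\le\epsilon$ at every site $v$. Then the cluster expansion of the logarithm of the partition function converges. The absolute values of the terms containing a given site sum to at most $\epsilon$.

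**The order parameters.** We prove (a). If $\langle\sigma_0\sigma_{e_i}\rangle^+>0$, the plus state breaks the flip of the plane $r_i=0$.

Conversely, suppose that some Gibbs state breaks the flip of a plane normal to $e_i$. Then $\langle\chi\rangle^+>0$ for some monomial $\chi$ with an odd number of sites in such a plane. Translate the lowest such plane to $r_i=0$. Write $\chi=FG$, with $F$ supported in $r_i\le0$ and $G$ in $r_i\ge1$.

Let $\vartheta$ be the reflection in $r_i=\frac12$. Each plaquette cut by this plane has the form $f\,\vartheta f$, so the plus state is reflection positive [17]. The Schwarz inequality gives $\langle F\,\vartheta F\rangle^+>0$.

The monomial $\sigma_0\sigma_{e_i}F\,\vartheta F$ has an even number of sites in every coordinate plane. Any such monomial is a product of plaquettes. Indeed, the four corners of a rectangle form a product of plaquettes, so modulo plaquettes

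$$\sigma_{(a,b,c)}\equiv\sigma_{(a,0,0)}\,\sigma_{(0,b,0)}\,\sigma_{(0,0,c)},$$

and these factors cancel in pairs. Every plaquette has positive mean, so (5) gives $\langle\sigma_0\sigma_{e_i}\rangle^+>0$. This proves (a).

**The dual system.** Alongside (4) we consider the classical Xu–Moore model, with weight

$$\exp\Big(J\sum_{p,j}\sigma_{p,j}+K\sum_{x,z}\tau_{x,z}\Big).\tag{8}$$

Let $Y_z=\{x:\tau_{x,z}=-1\}$. Up to a constant, both weights have the form $e^{J\sum\sigma_{p,j}}\prod_zW(Y_z)$. In (8) we have $W(Y)=e^{-2K|Y|}$. In (4) we have $J=\beta_S$ and

$$W(Y)=q^{|\partial Y|},\qquad q=e^{-2\beta_T},$$

where $\partial Y$ is the set of bonds leaving $Y$.

For squares $p$ meeting $\Delta$ put $n_{p,j}=(1-\sigma_{p,j})/2$, with $n=0$ at heights $\pm(N+1)$. Spin configurations correspond one-to-one to the pairs $(n,Y)$ for which all the numbers $n_{p,z-1/2}+n_{p,z+1/2}+|Y_z\cap p|$ are even. To see this, rebuild $\sigma$ from the bottom. At height $N+1$ all plaquettes and all spins outside $\Delta$ equal $+1$, so all spins there equal $+1$.

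We impose each parity condition by summing over a dual spin $\xi_{p,z}$. The result is

$$Z\propto\sum_\xi\exp\Big(K^*\sum_{p,j}B_{p,j}\Big)\prod_z\widehat W(X_{\cdot,z}),\qquad \widehat W(X)=\sum_{Y\subset\Delta}W(Y)\prod_{x\in Y}X_x,\tag{9}$$

where

$$B_{p,j}=\xi_{p,j-1/2}\,\xi_{p,j+1/2},\qquad X_{x,z}=\prod_{p\ni x}\xi_{p,z},\qquad \tanh K^*=e^{-2J}.$$

Let $p_y=[0,1]\times[y,y+1]$. Since $\sigma_0\sigma_{e_1}=\prod_{y\ge0}\sigma_{p_y,0}$ in the box, we have

$$\langle\sigma_0\sigma_{e_1}\rangle_\Lambda=Z'/Z,\tag{10}$$

where $Z'$ is (9) with the couplings of $B_{p_y,0}$, $y\ge0$, reversed.

For (8) we find $\widehat W\propto\exp(J^*\sum_x X_x)$, with $\tanh J^*=e^{-2K}$. The dual is thus the same model, with free boundary and couplings $(J^*,K^*)$. For (4), introducing a spin $\eta_e$ on each bond meeting $\Delta$ gives

$$\widehat W(X)\propto\sum_\eta\prod_e(1+q\eta_e)\prod_{x\in\Delta}\Big(1+X_x\prod_{e\ni x}\eta_e\Big).\tag{11}$$

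The dual of (4) is therefore a ferromagnet in $\xi$ and $\eta$.

**The self-dual bound.** We claim that in the model (8)

$$\sinh2J\,\sinh2K<1\quad\Longrightarrow\quad M:=\langle\sigma_0\sigma_{e_1}\rangle^+=0 .\tag{12}$$

The hypothesis is equivalent to $J<J^*$, and also to $K<K^*$. Suppose that it holds and that $M>0$.

Let $I=\{(0,y):1\le y\le n\}$ and $O_n=\prod_{x\in I}X_{x,1/2}$. Inserting $O_n$ in (9) reverses $K$ on the bonds $(x,\frac12)$, $x\in I$. The dual mean of $O_n$ is therefore $Z^I/Z$, where $Z^I$ is the partition function with these bonds reversed.

Let $\omega$ be the configuration at height $0$, let $\mu$ be its law, and let $\omega^I$ be $\omega$ flipped on $I$. With $\Psi(\omega)$ the partition function of the upper half of the box,

$$Z=\sum_\omega e^{J\sum\omega_p}\Psi(\omega)^2,\qquad Z^I=\sum_\omega e^{J\sum\omega_p}\Psi(\omega)\Psi(\omega^I).$$

The flip changes four plaquettes. It also changes the sign of $D_n=\sum_{y=1}^n\omega_{(0,y)}\omega_{(1,y)}$. Hence

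$$\frac{Z^I}{Z}\le e^{4J}\sum_\omega\sqrt{\mu(\omega)\mu(\omega^I)}\le2e^{4J}\sqrt{\mu(D_n\le0)} .$$

In the plus state $D_n/n\to M>0$ in probability, by clustering. Thus $\langle O_n\rangle^{\rm free}_{J^*,K^*}\to0$ as $n\to\infty$.

The free energy is convex, so it is differentiable at some point $(J_1,K_1)$ with $J<J_1<J^*$ and $K<K_1<K^*$. At this point the free and plus states, both translation invariant, give the same mean to each plaquette and each bond. By (6) they agree on all products of plaquettes, including $O_n$. Moreover, $O_n$ is a product of two nearest-neighbour pairs parallel to $e_1$. Inequality (5) now gives

$$\langle O_n\rangle^{\rm free}_{J^*,K^*}\ge\langle O_n\rangle^{\rm free}_{J_1,K_1}=\langle O_n\rangle^+_{J_1,K_1}\ge M^2 .$$

This contradiction proves (12).

**A first view of the phase diagram.** Delete the horizontal plaquettes in (4). In the variables $\tau$, what remains is a stack of Ising layers subject to $\prod_z\tau_{x,z}=1$. These constraints are infinite ferromagnetic couplings, and we delete them too. By (5), and by the same argument along $e_1$,

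$$M_H\ge m(\beta_T),\qquad M_V\ge m(\beta_S,\beta_T).\tag{13}$$

So $\beta_H\le\beta_I$ and $\beta_V<\infty$.

For an upper bound on the correlations, write each vertical plaquette as

$$e^{\beta_T\tau_x\tau_y}\propto\sum_{g=\pm1}e^{\hat\beta_T\,g(\tau_x+\tau_y)}\tag{14}$$

and freeze $g=1$. This raises all correlations and produces (8), with $J=\beta_S$ and $K=4\hat\beta_T$. By (12), $M_V=0$ whenever $\sinh2\beta_S\sinh8\hat\beta_T<1$. At $\beta_T=\beta_I$ we have $\cosh2\hat\beta_T=1+\sqrt2$, so $\sinh8\hat\beta_T<227$. This proves (c).

The same comparison along $e_1$ produces (8) with $J=\beta_T$ and $K=2\hat\beta_S+2\hat\beta_T$. The two directions transverse to its bonds are now $e_2$ and $e_3$. Thus $M_H=M_V=0$ whenever

$$\sinh2\beta_T\,\sinh(4\hat\beta_S+4\hat\beta_T)<1 .$$

For each $\beta_S$ this holds at small $\beta_T$, which completes (b).

**The first transition.** We show that, for small $\beta_S$ and $0.3\le\beta_T\le1$,

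$$M_H\le m(\beta_T+C\beta_S^2).\tag{15}$$

Together with (13), this gives (d).

Apply the comparison (14) in every layer except $z=\frac12$, and write $\tau_x=\tau_{x,1/2}$. At fixed $\Delta$ the system is one-dimensional, with a positive transfer matrix. As $N\to\infty$ we may therefore take the top and bottom to be free. The law of $\tau$ is then proportional to $e^{\beta_T\sum\tau_x\tau_y}Q(\tau)$, where

$$Q(\tau)=\sum_\sigma\prod_{p,j}(1+\theta\sigma_{p,j})\prod_{x,\;z\ne1/2}(1+\rho\,\sigma_{x,z-1/2}\sigma_{x,z+1/2})\prod_x(1+\tau_x\sigma_{x,0}\sigma_{x,1}).$$

Here $\theta=\tanh\beta_S$, and $\rho=\tanh4\hat\beta_T$ is at most a fixed $\rho_0<1$.

Expand the products. The surviving terms are sets of plaquettes and vertical bonds which cover each site of $\Lambda$ an even number of times. We call their connected components polymers. A polymer with $n$ plaquettes and $b$ bonds outside the middle layer has weight $\theta^n\rho^b$ times a monomial in $\tau$.

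A bond belongs to a polymer exactly when an odd number of the polymer's plaquettes meet the vertical line above that bond. This has two consequences.

- Every polymer has $n\ge2$, since each vertical line is met an even number of times.
- Its monomial is the product of $\prod_{x\in p}\tau_x$ over its plaquettes above the middle layer, with $\tau=1$ outside $\Delta$. This is a product of at most $2n$ bond variables $\varepsilon_e=\tau_x\tau_y$.

Join the plaquettes of a polymer by a spanning tree whose edges are shared sites or vertical runs of bonds. Summing geometric series over the lengths of the runs shows that, for any $\rho_1<1$, the sum of $\rho_1^{\,b}$ over polymers with $n$ plaquettes through a given site is at most $A(\rho_1)^n$.

A polymer has at most $4n+b$ sites. Choosing $\epsilon\le1$ with $\rho_0e^\epsilon<1$, we see that the Kotecký–Preiss criterion holds for $\theta$ up to some $\theta_0>0$, uniformly in the box. Hence

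$$\ln Q={\rm const}+\sum_{\mathcal C}c_{\mathcal C}\,\tau_{\mathcal C},\qquad\sum_{\mathcal C\ni(x,0),\ n(\mathcal C)=n}|c_{\mathcal C}|\le(\theta/\theta_0)^n .$$

The sum runs over clusters with $n\ge2$ plaquettes which contain a site $(x,0)$. The monomial $\tau_{\mathcal C}$ is a product of at most $2n$ variables $\varepsilon_e$ within distance $n+1$ of $x$.

By (5), replacing $c_{\mathcal C}$ by $|c_{\mathcal C}|$ raises $\langle\tau_0\rangle$. For $0\le s\le1$ consider the ferromagnets

$$\exp\Big((\beta_T+sC\theta^2)\sum_e\varepsilon_e+(1-s)\sum_{\mathcal C}|c_{\mathcal C}|\tau_{\mathcal C}\Big),$$

and let $\Gamma$ be the covariance with $\tau_0$. Since $\langle\varepsilon_e\rangle\ge\tanh0.3>\frac14$, inequality (6) gives

$$\sum_{\mathcal C}|c_{\mathcal C}|\Gamma(\tau_{\mathcal C})\le{\rm const}\sum_{n\ge2}n^2\Big(\frac{16\,\theta}{\theta_0}\Big)^n\sum_e\Gamma(\varepsilon_e)\le C\theta^2\sum_e\Gamma(\varepsilon_e)$$

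for small $\theta$ and a suitable fixed $C$. So $\langle\tau_0\rangle$ is nondecreasing in $s$. At $s=1$ the system is the plain Ising model, and (15) follows.

**The second transition.** Fix $\kappa>0$, set $\beta_S=\kappa q^4$, and let $q$ be small. To prove (e) it suffices to show that $M_V=0$ if $\kappa<1$ and that $M_V>0$ if $\kappa>2$. The constants below may depend on $\kappa$, but not on $q$, on the box or on the interpolation parameter.

We work with (10). From now on $\langle\cdot\rangle$, $\langle\cdot\rangle'$ and $\Gamma$ refer to the dual systems $Z$ and $Z'$. Raising the coupling of a monomial $\chi$ changes $\ln(Z'/Z)$ at the rate $-\Gamma(\chi)\le0$. For a reversed bond the rate is $-\langle B\rangle-\langle B\rangle'\le0$. Weakening the dual ferromagnet therefore always raises the ratio (10).

In both cases we remove the Ising layers gradually, replacing $q$ in (11) by

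$$q_s=(1-s)^{1/4}q,\qquad0\le s\le1 .$$

At the same time we switch on simpler couplings in their place. The dual stays ferromagnetic, so (6) and (7) apply along the whole path.

Let $\Delta'$ be $\Delta$, or $\Delta$ with some lines $x_1={\rm const}$ removed, and restrict $Y$ to $\Delta'$. Then $\widehat W$ is a gas of Ising contours $\gamma$ with weights $q_s^{|\gamma|}\prod_{x\in{\rm int}\,\gamma}X_x$. Its cluster expansion converges for small $q$, uniformly in the signs $X_x$. The clusters of total length $4$ are single unit contours, and all other clusters have length at least $6$. Differentiation gives

$$-\partial_s\ln\widehat W=q^4\sum_{x\in\Delta'}X_x+\sum_{|\mathcal C|\ge6}b_{\mathcal C}X_{\mathcal C},\qquad\sum_{\mathcal C\ni e,\ |\mathcal C|=n}|b_{\mathcal C}|\le n(Aq)^n .\tag{16}$$

Here $A$ is an absolute constant, and $X_{\mathcal C}$ is the product of the monomials of the contours in $\mathcal C$.

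*The case $\kappa<1$.* Choose an integer $\ell$ and a number $\kappa_1$ with $\kappa<\kappa_1<1-1/\ell$. Take $N$ large, with $N+1$ divisible by $\ell$. Divide the layers $z$ into groups of $\ell$ consecutive ones, so that no group straddles height $0$.

In layer $z$, delete the last factor of (11) at the sites with $x_1\equiv z-\frac12\pmod\ell$. We call these sites pinned, since they are excluded from $Y_z$. The deletion weakens the dual and so raises $Z'/Z$. Each $x$ is pinned in exactly one layer of each group. The purpose of pinning is that a cluster of length $n$ now encloses at most $\ell n$ sites.

Along the path, give every $X_{x,z}$, pinned or not, the additional coupling $s\kappa_1q^4$. Also replace $K^*$ by $K_s=K^*-5sq^4$. Then $\tanh K_s\ge1-Cq^4$.

We first show that

$$\langle X_{x,z}\rangle\ge c>0.\tag{17}$$

Take $\lceil q^{-4}\rceil$ consecutive layers containing $z$, and use (7). With probability bounded below, all bonds $B_{p,j}$ with $p\ni x$ between these layers are open. In each of these layers in which $x$ is not pinned, $X_x$ becomes a product of open monomials if its own coupling is open or if its four $\eta_e$ are open. The probability of this is at least

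$$\max\{\tanh(s\kappa_1q^4),\,(1-s)q^4\}\ge c'q^4 .$$

By independence it happens in at least one layer with probability bounded below. This proves (17).

Let $G$ be the sum of all $\Gamma(X_{x,z})$, and let $G_0$ be the same sum over unpinned sites. Let $G_B$ be the sum of $\Gamma(B_{p,j})$ over $j\ne0$. By (6) and (17),

$$\Gamma(X_{\mathcal C})\le c^{-\ell|\mathcal C|}\sum_{x}\Gamma(X_x),$$

where $x$ runs over the factors of $X_{\mathcal C}$. The clusters in (16) therefore contribute, in absolute value, at most

$$C\sum_{n\ge6}n^3(Aq\,c^{-\ell})^n\,G\le C'q^6G .$$

The bonds at height $0$ contribute with a favourable sign. We obtain

$$\frac d{ds}\ln\frac{Z'}Z\ge q^4\big[G_0-(\kappa_1+C'q^2)G+5G_B\big].\tag{18}$$

It remains to control the pinned sites. For $z,z'$ in the same group, $X_{x,z}$ is $X_{x,z'}$ times at most $4\ell$ bonds $B$, each with mean at least $1-Cq^4$. Apply (6) with $z$ pinned, and average over the $\ell-1$ unpinned values of $z'$. Each bond is used by at most four sites $x$, so

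$$G-G_0\le(1+Cq^4)\Big(\frac{G_0}{\ell-1}+4G_B\Big).$$

Since $\kappa_1<1-1/\ell$, the bracket in (18) is nonnegative for small $q$. Thus $Z'/Z$ is at most its value at $s=1$.

At $s=1$ the Ising layers have disappeared. The ratio is then (10) for the Xu–Moore model with

$$J^*=\kappa_1q^4,\qquad\tanh J=e^{10q^4}\tanh\beta_S .$$

Here $J=\kappa q^4(1+o(1))<J^*$, so (12) gives $M_V=0$.

*The case $\kappa>2$.* Choose $\kappa_1$ with $2<\kappa_1<\kappa$. Freeze $\xi_{p,z}=1$ for all squares other than the $p_y$. This strengthens the dual and so lowers $Z'/Z$. Now

$$X_{(0,y),z}=X_{(1,y),z}=E_{y,z}:=\xi_{p_{y-1},z}\,\xi_{p_y,z},$$

and all other $X$ equal $1$.

Take $\Delta'=\Delta$ and keep $K^*$ fixed. Along the path, give each $E_{y,z}$ the coupling $s\kappa_1q^4$. The proof of (17) gives $\langle E_{y,z}\rangle\ge c$.

The monomial $X_{\mathcal C}$ contains $E_y$ only if the cluster crosses the bond from $(0,y)$ to $(1,y)$. It is therefore a product of at most $|\mathcal C|$ of the $E$'s. By (6) and (16),

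$$\frac d{ds}\ln\frac{Z'}Z\le q^4\,(2-\kappa_1+Cq^2)\sum_{y,z}\Gamma(E_{y,z})\le0 .$$

So the ratio is at least its value at $s=1$.

At $s=1$ the dual is a planar Ising model with free boundary, with couplings $k=\kappa_1q^4$ and $K^*$. In $Z'$ a line of its bonds is reversed, running from the origin to the boundary. By Kramers–Wannier duality, $Z'/Z$ is the magnetization at the origin of a plus box with couplings $\beta_S$ and $k^*$, where $\sinh2k\sinh2k^*=1$. Hence

$$M_V\ge m(\beta_S,k^*),$$

which is positive because $\beta_S>k$. This proves (e) and completes the proof of the theorem.

**The order of the transitions.** The transitions established here are changes in the symmetry of the Gibbs states. We have not determined whether they carry latent heat, and the first order character of the isotropic transition still rests on simulations. We do obtain a precise form of the weakening reported in [8]: by (15) and the Ising exponent $\frac18$, any jump of $M_H$ at $\beta_H$ is $O(\beta_S^{1/4})$.

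The two bounds in (3) differ by $\frac18\ln2\approx0.087$. We expect the lower one to be sharp, as it corresponds to the self-dual point, but we have not proved this. The region (2) lies at larger $\beta_T$ than any of the long runs shown in [8]. Measuring $M_H$ and $M_V$ separately should reveal how far the layered phase extends towards the diagonal.

## 3 Acknowledgements

The problem comes from [8] and the order parameters from [4]. The use of equal energies to identify two states is Lebowitz's [15]. Trading one coupling for another along a path follows Aizenman and Grimmett [18]. The exclusion of order by a disorder operator is a standard idea, discussed for quantum chains in [19].
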